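\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\MCP}{\mathrm{MCP}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the measure contraction property for two-step analytic sub-Riemannian structures and Lipschitz Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Badreddine and Rifford proved that compact two-step analytic sub-Riemannian manifolds and Lipschitz Carnot groups satisfy $\MCP(0,N)$ for some finite $N$. We give a short proof of both statements. The main difficulty is to move the endpoint of a geodesic in a prescribed horizontal direction with a control variation that stays bounded near abnormal geodesics. We obtain such a variation in a few lines from Krull's intersection theorem.
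\end{abstract}

\section{Introduction}

Throughout, $M$ is a connected real-analytic manifold of dimension $n$, with an analytic bracket-generating distribution of rank $m$ and an analytic metric on this distribution. The sub-Riemannian distance $d$ is assumed complete, and $\mu$ is a measure with a smooth positive density. In a local orthonormal frame $X_1,\dots,X_m$, the horizontal gradient and the sub-Laplacian are
\[
\nabla h=\sum_i (X_ih)X_i,\qquad \Delta h=\dv_\mu\nabla h .
\]
The structure is \emph{two-step} if the $X_i$ and $[X_i,X_j]$ span the tangent space at every point. It is \emph{Lipschitz} if $d$ is locally Lipschitz in charts outside the diagonal. Geodesics are parametrized on $[0,1]$ with constant speed. For $x\in M$ put
\[
f_x=\tfrac12 d(x,\cdot)^2,\qquad
O_x=\{y\neq x:\ f_x\text{ is smooth near }y\}.
\]

\begin{theorem}[Badreddine--Rifford \cite{BR}]\label{main}
Suppose that either
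\begin{itemize}
\item[(a)] $M$ is compact and the structure is two-step, or
\item[(b)] $M$ is a Lipschitz Carnot group, with a left-invariant metric on its first layer, and $\mu$ is a Haar measure.
\end{itemize}
Then there is $N>1$ such that the following holds for every $x\in M$. The open set $O_x$ has full measure. Each $y\in O_x$ is reached from $x$ by a unique minimizing geodesic $s\mapsto T_s(y)$, which depends smoothly on $y$. Finally,
\begin{equation}\label{mcp}
\mu(T_s(E))\ge s^N\mu(E)\qquad\text{for all measurable }E\subset O_x\text{ and all }s\in[0,1].
\end{equation}
\end{theorem}

Thus the cut loci are negligible and the measure contraction property $\MCP(0,N)$ of Ohta \cite{Oh} (see also Sturm \cite{St}) holds.

\paragraph{Previous results.}
The property is known with sharp exponents for Heisenberg groups \cite{Ju}, corank one Carnot groups \cite{Rz} and generalized H-type groups \cite{BaR}. It is also known by other methods for ideal Carnot groups \cite{Ri13} and compact fat structures \cite[Corollary 9.24]{BMR}. Analyticity cannot be replaced by smoothness in (a) (Rizzi--Zhang \cite{RZ}), and the Lipschitz assumption cannot be dropped in (b) (Borza--Rizzi \cite{BoR}).

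To my knowledge, the proof in \cite{BR} is the only existing proof of Theorem~\ref{main}; later work such as \cite{DLZ,BoR} uses its results. Following \cite{Ri13}, it reduces \eqref{mcp} to an upper bound for $\Delta f_x$. It then reduces that bound to finding uniformly bounded preimages of unit horizontal vectors under the differential of the endpoint map. We keep these two ideas.

\paragraph{What is new.}
The contribution of this paper is the proof, which is simpler in three places.
\begin{enumerate}
\item In \cite{BR} the bounded preimages are built from a normal form of the frame, a block analysis of the linearized system, an orthogonal projection in $L^2$, and a uniform strict Cauchy--Schwarz inequality. That inequality is derived from a preparation lemma of Denef and van den Dries \cite{DD} and a compactness argument. We replace all of this by one observation: a horizontal vector is the limit of the displacements produced by short pulses, and submodules of analytic germs are closed (Section~\ref{sec:lap}).
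\item The proof in \cite{BR} first establishes that the set of smooth points has full measure and is star-shaped. It does so through the minimizing Sard property, singular sets of semiconcave functions, and continuation of abnormal extremals. We use neither semiconcavity nor abnormal extremals. Full measure comes directly from Sard's theorem, and star-shapedness is a by-product of the Jacobian estimate (Section~\ref{sec:flow}).
\item For (a), \cite{BR} quotes the Lipschitz theorem of Agrachev and Lee \cite{AL}. We prove the bound that is needed from the same inequality that controls $\Delta f_x$ (Section~\ref{sec:two}).
\end{enumerate}
The central estimate takes the following pointwise form. It assumes nothing about the step, or about minimizers ending at other points.

\begin{theorem}\label{lap}
For every compact set $\mathcal K\subset T^*M$ there is $N$ such that $\Delta f_x(y)\le N$ whenever $x\in M$, $y\in O_x$ and $d_yf_x\in\mathcal K$.
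\end{theorem}

As in \cite{BR}, the constant $N$ is not explicit.

\paragraph{Background used.}
We use the following basic facts; see \cite{ABB,Ri14}. The distance $d$ is continuous, closed balls are compact, and $f_x(y)$ is the minimum of the energy $\frac12\int_0^1|\dot\gamma|^2$ over horizontal curves from $x$ to $y$. The Hamiltonian $H(\lambda)=\frac12\sum_i\langle\lambda,X_i\rangle^2$ has a complete analytic flow $\Phi_t$ on $T^*M$. Let $\pr:T^*M\to M$ be the projection, and put
\[
\gamma_\lambda(t)=\pr\Phi_{t-1}(\lambda),
\]
so that $\lambda$ is the \emph{final} covector. This curve has constant speed $\sqrt{2H(\lambda)}$. In a local orthonormal frame, $\dot\gamma_\lambda=\sum_i u_iX_i(\gamma_\lambda)$ with $u_i(t)=\langle\Phi_{t-1}(\lambda),X_i\rangle$.

A \emph{subgradient} of $f_x$ at $y\ne x$ is a covector $d_y\phi$, where $\phi$ is smooth near $y$, $\phi\le f_x$, and $\phi(y)=f_x(y)$. For example, $d_yf_x$ is a subgradient if $y\in O_x$. A minimizing geodesic from $x$ to $y$ also locally minimizes $\frac12\int|\dot\gamma|^2-\phi(\gamma(1))$ with free endpoint. The first-order condition for this problem reads as follows \cite[Lemma 2.15]{Ri14}.
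\begin{itemize}
\item[(F)] If $\lambda$ is a subgradient of $f_x$ at $y$, then $\gamma_\lambda|_{[0,1]}$ is the unique minimizing geodesic from $x$ to $y$. In particular $H(\lambda)=f_x(y)$.
\end{itemize}

From algebra we use two textbook theorems. The ring of germs of real-analytic functions at a point of a Euclidean space is a Noetherian local ring \cite{Ru}. If $Q$ is a finitely generated module over a Noetherian local ring with maximal ideal $\mathfrak m$, then $\bigcap_k\mathfrak m^kQ=0$ (Krull's intersection theorem, \cite[Corollary 10.19]{AM}).

\section{The second-order inequality}\label{sec:var}

We only vary a short final piece of a geodesic, so one chart suffices. Fix $y_0\in M$ and $R>0$. Take analytic coordinates and an analytic orthonormal frame on a neighbourhood of a closed coordinate ball $B'$ centred at $y_0$. Let $B$ be the concentric open ball of half the radius, and put
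\[
W=\{\lambda\in T^*M:\ \pr\lambda\in B,\ 2H(\lambda)<R^2\}.
\]
For $\lambda\in W$ the speed of $\gamma_\lambda$ is less than $R$. Hence there is $\tau_0\in(0,1)$ such that $\gamma_\lambda([1-\tau_0,1])$ lies in the interior of $B'$ for all $\lambda\in W$. Below, $C$ and the constants in $O(\cdot)$ depend only on the chart, the frame and $R$.

Let $\lambda\in W$, $0<\tau\le\tau_0$, $I=[1-\tau,1]$ and $v\in L^\infty(I,\R^m)$. For small $|r|$, let $\gamma^r$ agree with $\gamma_\lambda$ on $[0,1-\tau]$ and solve $\dot\gamma^r=\sum_i(u_i+rv_i)X_i(\gamma^r)$ on $I$. The derivatives $\xi=\partial_r\gamma^r|_{r=0}$ and $\eta=\partial_r^2\gamma^r|_{r=0}$ vanish at $t=1-\tau$ and satisfy
\begin{equation}\label{ode}
\dot\xi=A\xi+\sum_i v_iX_i,\qquad
\dot\eta=A\eta+2\sum_i v_i\,DX_i\,\xi+\sum_i u_i\,D^2X_i(\xi,\xi).
\end{equation}
Here $A=\sum_i u_i\,DX_i$, and the fields and their derivatives are evaluated at $\gamma_\lambda(t)$. Since $|u|<R$, Gronwall's lemma gives
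\begin{equation}\label{gron}
|\xi|\le C\tau\|v\|_\infty,\qquad |\eta|\le C\tau^2\|v\|_\infty^2\qquad\text{on }I.
\end{equation}

Suppose now that $\lambda=d_y\phi$ is a subgradient of some $f_x$, with $\phi$ as in the definition. By (F), each $\gamma^r$ starts at $x$ and $\gamma^0$ is minimizing. Therefore
\[
\phi(\gamma^r(1))\le f_x(\gamma^r(1))\le\frac12\int_0^1|\dot\gamma^r|^2
=\phi(y)+r\int_I u\cdot v+\frac{r^2}2\int_I|v|^2,
\]
with equality at $r=0$. Comparing second derivatives at $r=0$ gives
\begin{equation}\label{key}
D^2\phi(y)\bigl(\xi(1),\xi(1)\bigr)+\langle\lambda,\eta(1)\rangle\le\int_I|v|^2 .
\end{equation}
We use \eqref{key} twice: first with $\xi(1)=X_i(y)$, then with $\xi(1)=0$.

\section{The sub-Laplacian bound}\label{sec:lap}

The next lemma is a form of the classical closedness of submodules of analytic germs. The use of Noetherianity to obtain uniform estimates in analytic families goes back to Bautin; see \cite{Yo}.

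\begin{lemma}\label{closed}
Let $\mathcal A$ be the ring of germs of real-analytic functions at a point. Let $w$ and $w_\eps$, $0<\eps<\eps_0$, belong to $\mathcal A^n$. Suppose that each Taylor coefficient of $w_\eps$ tends to the corresponding coefficient of $w$ as $\eps\to0$. Then $w$ is a finite linear combination of the $w_\eps$ with coefficients in $\mathcal A$.
\end{lemma}

\begin{proof}
Let $\mathcal S\subset\mathcal A^n$ be the submodule generated by the $w_\eps$, and let $\mathfrak m$ be the maximal ideal. The quotient $\mathcal A^n/\mathfrak m^k\mathcal A^n$ is the finite-dimensional space of Taylor polynomials of degree less than $k$. The image of $\mathcal S$ in it is a linear subspace, hence closed. So $w\in\mathcal S+\mathfrak m^k\mathcal A^n$ for every $k$. Krull's theorem for $Q=\mathcal A^n/\mathcal S$ gives $w\in\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lap}]
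By compactness, it suffices to prove the bound when $\lambda=d_yf_x$ lies in a small neighbourhood of a given $\lambda_0\in T^*M$. Use Section~\ref{sec:var} with $y_0=\pr\lambda_0$, $R^2>2H(\lambda_0)$ and $\tau=\tau_0$. For every $\lambda\in W$, the first equation in \eqref{ode} gives
\[
\xi(1)=L_\lambda v:=\sum_i\int_I v_i(t)\,P(t,\lambda)X_i(\gamma_\lambda(t))\,dt,
\]
where $\partial_tP=-PA$ and $P(1,\lambda)=\mathrm{Id}$. The matrix $A$ is analytic in $(t,\lambda)$, and hence so is $P$.

Fix $i$ and consider the pulses $v^\eps=\eps^{-1}\mathbf 1_{[1-\eps,1]}\,e_i$ for $0<\eps<\tau$. The maps
\[
w_\eps(\lambda):=L_\lambda v^\eps=\frac1\eps\int_{1-\eps}^1P(t,\lambda)X_i(\gamma_\lambda(t))\,dt
\]
are analytic near $\lambda_0$. Differentiating under the integral sign, we see that their Taylor coefficients at $\lambda_0$ tend to those of $w(\lambda):=X_i(\pr\lambda)$ as $\eps\to0$. By Lemma~\ref{closed}, there are $\eps_1,\dots,\eps_k$ and analytic functions $a_1,\dots,a_k$ such that $w=\sum_l a_lw_{\eps_l}$ near $\lambda_0$. In other words,
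\[
v_\lambda:=\sum_{l=1}^k a_l(\lambda)\,v^{\eps_l}
\qquad\text{satisfies}\qquad L_\lambda v_\lambda=X_i(\pr\lambda).
\]
The $\eps_l$ do not depend on $\lambda$, so $\|v_\lambda\|_\infty$ is bounded near $\lambda_0$.

Now let $y\in O_x$ with $\lambda=d_yf_x$ near $\lambda_0$. Apply \eqref{key} and \eqref{gron} with $\phi=f_x$ and $v=v_\lambda$ to get
\[
D^2f_x(y)\bigl(X_i(y),X_i(y)\bigr)\le C(1+|\lambda|)\|v_\lambda\|_\infty^2 .
\]
The right side is bounded near $\lambda_0$, independently of $x$. This holds for each $i$, and
\[
\Delta f_x(y)=\sum_i D^2f_x(y)(X_i,X_i)+\Bigl\langle\lambda,\ \sum_i\bigl(DX_i\,X_i+(\dv_\mu X_i)X_i\bigr)(y)\Bigr\rangle .
\]
The last term is also bounded near $\lambda_0$.
\end{proof}

\section{Subgradients are bounded in step two}\label{sec:two}

This section is needed only for case (a). The result is due to Agrachev and Lee \cite{AL}. The idea of testing the second variation on short oscillating controls comes from the proof of the Goh condition \cite{AS,ABB}.

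\begin{lemma}\label{two}
If $M$ is compact and the structure is two-step, then all subgradients of all the functions $f_x$ lie in one compact subset of $T^*M$.
\end{lemma}

\begin{proof}
Take $R>\operatorname{diam}M$. Finitely many balls $B$ as in Section~\ref{sec:var} cover $M$, so it suffices to bound a subgradient $\lambda$ at a point $y\in B$. By (F), $\lambda\in W$.

Fix $i\ne j$ and $0<\tau\le\tau_0$. For $c\in\R^{n+1}$, define $v$ on $I$ by
\[
v_i(t)=\sum_{k=1}^{n+1}c_k\cos\frac{2\pi k(t-1)}\tau,\qquad
v_j(t)=\sum_{k=1}^{n+1}c_k\sin\frac{2\pi k(t-1)}\tau,
\]
with all other components zero. The map $c\mapsto\xi(1)\in\R^n$ is linear, so we can choose $c$ with $|c|=1$ and $\xi(1)=0$. Then $\|v\|_\infty\le\sqrt{n+1}$ and $\int_I|v|^2=\tau$, and \eqref{key} becomes
\begin{equation}\label{loop}
\langle\lambda,\eta(1)\rangle\le\tau .
\end{equation}

Put $V(t)=\int_{1-\tau}^tv$. On $I$ we have $\gamma_\lambda(t)=y+O(\tau)$. So \eqref{ode} and \eqref{gron} give, in turn,
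\[
\xi(t)=\sum_pV_p(t)X_p(y)+O(\tau^2),\qquad
\eta(1)=2\sum_{p,q}\Bigl(\int_IV_pv_q\Bigr)DX_q(y)X_p(y)+O(\tau^3).
\]
Since $V$ vanishes at both ends of $I$, the integral $\int_IV_pv_q$ is antisymmetric in $(p,q)$. By orthogonality of the sines,
\[
2\int_IV_iv_j=a\tau^2,\qquad\text{where}\quad a=\sum_k\frac{c_k^2}{2\pi k}\ge\frac1{2\pi(n+1)} .
\]
Hence $\eta(1)=a\tau^2[X_i,X_j](y)+O(\tau^3)$. Insert this in \eqref{loop}, and do the same with $i$ and $j$ exchanged. We obtain
\[
|\langle\lambda,[X_i,X_j](y)\rangle|\le C(\tau^{-1}+\tau|\lambda|).
\]
Also $|\langle\lambda,X_i(y)\rangle|<R$. The fields $X_i$ and $[X_i,X_j]$ span $\R^n$ at every point of the compact set $\overline B$, so
\[
|\lambda|\le C_1(\tau^{-1}+\tau|\lambda|),
\]
with $C_1$ independent of $x$, $y$, $\lambda$ and $\tau$. The choice $\tau=\min\{\tau_0,1/(2C_1)\}$ gives $|\lambda|\le2C_1/\tau$.
\end{proof}

\section{From the two bounds to measure contraction}\label{sec:flow}

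In this section $x$ is fixed, $f=f_x$ and $O=O_x$. The use of the density of subgradients in the next proof follows Rifford and Tr\'elat \cite{RT}.

\begin{lemma}\label{full}
If the subgradients of $f$ are bounded over each compact subset of $M\setminus\{x\}$, then $O$ has full measure.
\end{lemma}

\begin{proof}
Let $U$ be an open coordinate ball with compact closure in $M\setminus\{x\}$. The points where $f$ has a subgradient are dense in $U$. Indeed, given $z_0\in U$, minimize $f(z)+k|z-z_0|^2$ on a small closed ball around $z_0$. The minimum points tend to $z_0$ as $k\to\infty$, and $f$ has a subgradient at any interior minimum point.

Let $\exp=\pr\circ\Phi_1:T_x^*M\to M$. The curve $t\mapsto\pr\Phi_t(p)$ has energy $H(p)$, so $f\circ\exp\le H$ on $T_x^*M$. Let $K$ be the closure of the set of all $\Phi_{-1}(\lambda)$, where $\lambda$ is a subgradient of $f$ at a point of $U$. By the hypothesis, $K$ is compact. By (F), continuity and density,
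\[
K\subset T_x^*M,\qquad f\circ\exp=H\ \text{ on }K,\qquad \exp(K)\supset U .
\]

Let $y\in U$ be a regular value of $\exp$. The set $K\cap\exp^{-1}(y)$ is compact and discrete, hence finite. Near its points, $\exp$ has analytic local inverses $q_1,\dots,q_l$, defined on a connected open neighbourhood $\Omega\subset U$ of $y$. As $K$ is compact, we may shrink $\Omega$ so that $K\cap\exp^{-1}(z)\subset\{q_1(z),\dots,q_l(z)\}$ for all $z\in\Omega$. Then
\[
f=\min_{1\le j\le l}H\circ q_j\qquad\text{on }\Omega .
\]
Two analytic functions on $\Omega$ are either identical or agree only on a relatively closed null set. So $f$ is analytic outside a relatively closed null subset of $\Omega$. Countably many such sets $\Omega$ cover the regular values in $U$, and the critical values form a null set by Sard's theorem. Thus $U\setminus O$ is null.
\end{proof}

For $y\in O$ put $T_s(y)=\gamma_{d_yf}(s)$. This is smooth in $(s,y)$, and by (F) it is the unique minimizing geodesic from $x$ to $y$.

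\begin{lemma}\label{flow}
If $N>0$ and $\Delta f\le N$ on $O$, then \eqref{mcp} holds.
\end{lemma}

\begin{proof}
The case $s=0$ is trivial, so let $0<s\le1$. For $y\in O$, the curve $t\mapsto T_{st}(y)$ is a minimizing geodesic from $x$ to $T_s(y)$. Hence $f\circ T_s=s^2f$. If $T_s(y)\in O$, then (F) identifies the final velocity of this geodesic:
\begin{equation}\label{grad}
s\,\partial_sT_s(y)=\nabla f(T_s(y)).
\end{equation}

Fix $y\in O$, and let $J(s)\ge0$ be the Jacobian of $T_s$ at $y$ with respect to $\mu$. It is continuous, and $J(1)=1$. Let $(\sigma,1]$ be the largest interval of this form in $(0,1]$ on which $J>0$. For $s\in(\sigma,1]$, the map $T_s$ is a local diffeomorphism at $y$. So $f=s^2f\circ T_s^{-1}$ is smooth and positive near $T_s(y)$, that is, $T_s(y)\in O$. Since $O$ is open, \eqref{grad} holds near $(s,y)$, and Liouville's formula gives
\[
s\,\frac{d}{ds}\log J(s)=\Delta f(T_s(y))\le N .
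\]
Integrating from $s$ to $1$, we get $J(s)\ge s^N$ on $(\sigma,1]$. If $\sigma>0$, then $J(\sigma)\ge\sigma^N>0$, which contradicts maximality. So $\sigma=0$.

Thus, for every $s\in(0,1]$, $T_s$ is a local diffeomorphism from $O$ into $O$ with Jacobian at least $s^N$. It is injective, by uniqueness of solutions of the differential equation \eqref{grad} on $[s,1]$. The change of variables formula gives \eqref{mcp}.
\end{proof}

\section{Proof of Theorem \ref{main}}

(a) By Lemma~\ref{two}, all subgradients of all the $f_x$ lie in one compact set $\mathcal K$. Theorem~\ref{lap} gives $N$, which we may take greater than $1$, such that $\Delta f_x\le N$ on $O_x$ for every $x$. Lemmas~\ref{full} and~\ref{flow} finish the proof.

\medskip\noindent
(b) A Carnot group is analytic and complete. By left invariance it suffices to treat $f=f_e$, where $e$ is the identity. By assumption $f$ is locally Lipschitz on $M\setminus\{e\}$, and a subgradient is bounded by the local Lipschitz constant. So Lemma~\ref{full} applies. Moreover, the unit sphere $\Sigma=\{d(e,\cdot)=1\}$ is compact, so the covectors $d_yf$ with $y\in\Sigma\cap O_e$ lie in a compact set. Theorem~\ref{lap} gives $N>1$ such that $\Delta f\le N$ on $\Sigma\cap O_e$.

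The dilation $\delta_r$, $r>0$, multiplies horizontal lengths by $r$ and $\mu$ by a constant. Hence $f\circ\delta_r=r^2f$, and $\Delta(h\circ\delta_r)=r^2(\Delta h)\circ\delta_r$ for smooth $h$. It follows that $\delta_r(O_e)=O_e$ and $(\Delta f)\circ\delta_r=\Delta f$. Every point of $O_e$ is a dilate of a point of $\Sigma\cap O_e$, so $\Delta f\le N$ on $O_e$. Lemma~\ref{flow} finishes the proof. \qed

\end{document}
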